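\documentclass{elsart}
\usepackage{amssymb,latexsym,theorem}

\def\IN{{\mathbb{N}}}
\def\IR{{\mathbb{R}}}
\def\Low{\mathfrak{L}}
\def\In{\subseteq}
\def\prefix{\sqsubseteq}
\def\mto{\rightrightarrows}
\def\dom{{\rm dom}}
\def\Cantor{{\{0,1\}^\IN}}
\def\Baire{{\IN^\IN}}
\def\C{\mbox{\rm\sffamily C}}
\def\leqSW{\mathrel{\leq_{\mathrm{sW}}}}

{\theorembodyfont{\itshape} \newtheorem{proposition}{Proposition}[section]}
{\theorembodyfont{\itshape} \newtheorem{theorem}[proposition]{Theorem}}
{\theorembodyfont{\itshape} \newtheorem{lemma}[proposition]{Lemma}}
{\theorembodyfont{\itshape} \newtheorem{corollary}[proposition]{Corollary}}
{\theorembodyfont{\rm} \newtheorem{definition}[proposition]{Definition}}
\newenvironment{proof}{{\bf Proof.} }{$\hspace*{\fill}\Box$\par\medskip}

\begin{document}
\begin{frontmatter}

\title{Minimal Jumps and the\\ Uniform Low Basis Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

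\begin{abstract}
We give a short proof of the Uniform Low Basis Theorem of Brattka, de Brecht
and Pauly, according to which closed choice on Cantor space and on Euclidean
space is low computable. The algorithm outputs, for each level of a tree, the
lexicographically least finite jump of a node on that level. One application of
K\H{o}nig's Lemma and a chain of four inequalities show that these outputs
converge to the Turing jump of a path. The proof needs no forcing construction,
no halting oracle, no Limit Lemma and no analysis of mind changes. The same
algorithm works for all computable $K_\sigma$--spaces.
\end{abstract}

\begin{keyword}
Computable analysis \sep Low Basis Theorem \sep Weihrauch reducibility.
\end{keyword}
\end{frontmatter}

\section{Introduction}

This note is concerned with the following problem:
\begin{quote}
From an enumeration of the exterior of a non-empty closed set, compute
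a sequence that converges to the Turing jump of one of its points.
\end{quote}
For co-c.e.\ closed subsets of Cantor space, the existence of such a computable
sequence is the Low Basis Theorem of Jockusch and Soare \cite{JS72}.
The Uniform Low Basis Theorem of Brattka, de Brecht and Pauly
\cite[Theorem~8.3]{BBP12} says that a single machine solves the problem for all
non-empty closed subsets of Cantor space, co-c.e.\ or not. They also extend this
to Euclidean space and to computable $K_\sigma$--spaces
\cite[Theorem~8.7 and Corollary~8.12]{BBP12}.

We know of two earlier routes to the uniform theorem.
\begin{itemize}
\item The proof in \cite{BBP12} defines each approximation by a recursion on its
bits, using two covering tests. It shows by induction that each bit settles.
Two further compactness arguments show that the limit is a jump and that the
corresponding point lies in the given set.
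\item A shorter route is to relativize the forcing argument of \cite{JS72}, of
which \cite[Section~5]{BMSV08} gives a concise account. One builds a decreasing
sequence of closed sets, deciding one bit of the jump at each step by a case
distinction. By compactness the jump of the input can decide which case applies,
and by compactness again the intersection is non-empty. A uniform Limit Lemma
\cite[Theorems~2.6 and~2.14]{Bra18} then converts the oracle computation into a
convergent sequence.
\end{itemize}

We replace these constructions by a formula. Let $T_s$ be the $s$--th level of a
tree whose paths form the given set, and let $j(w)$ be the part of the jump that
can be seen from the word $w$ in $|w|$ steps. The $s$--th output is
\[\min\{j(w):w\in T_s\},\]
where the minimum is lexicographic. The proof of Lemma~\ref{lem:minimal}
establishes convergence and correctness at once.

Two known ideas lie behind this formula. First, the forcing construction prefers
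the bit $0$ whenever it can, so it selects the point with the lexicographically
least jump. For co-c.e.\ closed sets this jump is left-c.e., which is the reason
for the Superlow Basis Theorem (see \cite[Section~1.8]{Nie09}). Our algorithm
finds the same point. Second, a lower semicomputable real function attains its
minimum on an effectively compact set, and the minimum is lower semicomputable
(see \cite[Proposition~B.1.31]{Gac21}). Downey, Hirschfeldt, Miller and Nies
\cite{DHMN05} obtained the basis theorem for sets that are low for $\Omega$ by
minimizing the relativized halting probability in this way.
Lemma~\ref{lem:minimal} is a lexicographic counterpart of that principle, applied
to the jump itself. Our contribution is only the resulting proof, which we have
not seen elsewhere. It relies on none of the results just mentioned.

\section{Closed Choice and Low Computability}

We collect the definitions, which are those of \cite{BBP12}; see \cite{Wei00} for
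background. We write $v\prefix w$ if $v$ is a prefix of $w$, and $x[s]$ for the
prefix of length $s$ of a word or sequence $x$. A {\em tree} is a set
$T\In\IN^*$ that is closed under prefixes and whose {\em levels}
$T_s:=T\cap\IN^s$ are finite. To compute a tree means to compute the complete
finite list $T_s$ from $s$. The set of infinite paths of $T$ is denoted by $[T]$.
K\H{o}nig's Lemma states that every infinite tree has a path.

A {\em represented space} $(X,\delta)$ is a set with a partial surjection
$\delta:\In\Baire\to X$, and $x$ is called a {\em name} of $\delta(x)$. Points of
Cantor space $\Cantor$ are their own names. A name of a closed set $A\In X$ codes
a procedure that semi-decides $\delta(x)\notin A$ for $x\in\dom(\delta)$. By
running it on all finite words, we can enumerate a set $W\In\IN^*$ such that
\begin{equation}\label{eqn:negative}
\delta(x)\notin A\iff\mbox{$x$ has a prefix in $W$}
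\qquad(x\in\dom(\delta)).
\end{equation}
{\em Closed choice} $\C_X$ is the multi-valued map that takes a non-empty closed
set $A\In X$, named in this way, to any of its points.

Let $(W_n)_{n\in\IN}$ be a standard enumeration of the c.e.\ sets of words, so that
the sets $U_n:=\bigcup_{v\in W_n}v\Baire$ are the c.e.\ open subsets of Baire
space. The {\em Turing jump} $J:\Baire\to\Cantor$ is given by
$J(x)(n)=1\iff x\in U_n$. It is injective, since the $U_n$ separate points. We put
$\Low:=J^{-1}\circ\lim$, where $\lim$ maps a pointwise convergent sequence in
$\Baire$ to its limit.

\begin{definition}[Low computability]
A multi-valued map $f:\In X\mto Y$ on represented spaces is {\em low computable}
if there is a computable $F$ such that $\Low F(p)$ is a name of an element of
$f(a)$ whenever $p$ is a name of $a\in\dom(f)$.
\end{definition}

Thus, the machine has to produce a sequence converging to $J(x)$, where $x$ names
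a solution. Such an $F$ is, in particular, a strong Weihrauch reduction
$f\leqSW\Low$ with the identity as output modification.

\section{The Uniform Low Basis Theorem}

Given an enumeration of a set $W$ of words, we say that $W$ {\em catches} a word
$w$ if some prefix of $w$ is enumerated within $|w|$ steps. This is decidable from
the enumeration, and it passes from $w$ to all its extensions. An infinite
sequence has a prefix in $W$ if and only if $W$ catches one of its prefixes.
Hence, from a tree $S$ and the enumeration we can compute the tree
\[S-W:=\{w\in S:\mbox{$W$ does not catch $w$}\},\]
whose paths are the paths of $S$ with no prefix in $W$.

\begin{definition}[Finite jump]
For $w\in\IN^*$ we define $j(w)\in\Cantor$ by
\[j(w)(n)=1:\iff\mbox{$n<|w|$ and $W_n$ catches $w$}.\]
\end{definition}

We order $\Cantor$ lexicographically, with $0<1$. Since $j(w)$ vanishes from
position $|w|$ on, finite jumps can be computed and compared in finite time.
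Extending $w$ can only turn zeros of $j(w)$ into ones, and the $n$--th bit of
$j(x[s])$ becomes $1$ at some stage $s$ exactly if $x\in U_n$. Therefore
\begin{equation}\label{eqn:finite-jump}
v\prefix w\Longrightarrow j(v)\leq j(w)
\qquad\mbox{and}\qquad
\lim_{s\to\infty}j(x[s])=J(x).
\end{equation}
The following lemma is the core of the proof.

\begin{lemma}[Minimal jumps]
\label{lem:minimal}
Let $T$ be an infinite tree, and for each $s$ let $w_s\in T_s$ minimize $j$ on
$T_s$. Then $\lim_{s\to\infty}j(w_s)=J(x)$ for some $x\in[T]$.
\end{lemma}
\begin{proof}
The prefixes of the words $w_s$ form an infinite subtree of $T$. Let $x$ be a path
of this subtree. Given a prefix $u$ of $J(x)$, choose $t$ such that $j(x[s])$
begins with $u$ for all $s\geq t$, and choose $r\geq t$ with $x[t]\prefix w_r$.
For all $s\geq r$ we have
\begin{equation}\label{eqn:chain}
j(x[t])\;\leq\;j(w_r)\;\leq\;j(w_s[r])\;\leq\;j(w_s)\;\leq\;j(x[s]).
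\end{equation}
The first and third inequalities hold by (\ref{eqn:finite-jump}), and the second
and fourth by the minimality of $w_r$ and $w_s$. Both ends of the chain begin
with $u$, hence so does everything lexicographically between them. Thus $j(w_s)$
begins with $u$ for all $s\geq r$.
\end{proof}

\begin{theorem}[Uniform Low Basis Theorem]
\label{thm:cantor}
Closed choice on Cantor space is low computable.
\end{theorem}
\begin{proof}
Given a name of a non-empty closed $A\In\Cantor$, enumerate $W$ as in
(\ref{eqn:negative}) and compute $T:=\{0,1\}^*-W$. Then $[T]=A$, so $T$ is
infinite. At stage $s$ output $\min\{j(w):w\in T_s\}$. By
Lemma~\ref{lem:minimal} the outputs converge to $J(x)$ for some $x\in A$.
\end{proof}

This completes the proof for Cantor space. The known refinements mentioned in the
introduction can be read off from it.

\begin{corollary}[Superlowness]
The algorithm selects the point of $A$ with the lexicographically least jump, and
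the first $n$ bits of its output change at most $2^n-1$ times.
\end{corollary}
\begin{proof}
For every $y\in A$ we have $j(w_s)\leq j(y[s])$, and passing to the limit gives
$J(x)\leq J(y)$. The two middle inequalities of (\ref{eqn:chain}) hold for all
$r\leq s$. So the first $n$ output bits, read as a binary number, never decrease.
\end{proof}

\section{Choice on Euclidean Space and on $K_\sigma$--Spaces}

In \cite{BBP12} the theorem is carried over to other spaces by Weihrauch
reductions and closure properties of $\Low$. We can do without these, because
Lemma~\ref{lem:minimal} applies directly to trees of names.

\begin{definition}[Tree cover]
A {\em tree cover} of a represented space $(X,\delta)$ is a computable sequence of
trees $(S^k)_{k\in\IN}$ with $[S^k]\In\dom(\delta)$ for all $k$ and
$X=\bigcup_{k\in\IN}\delta([S^k])$.
\end{definition}

\begin{theorem}[Choice with tree covers]
\label{thm:cover}
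If a represented space $X$ has a tree cover, then $\C_X$ is low computable.
\end{theorem}
\begin{proof}
Given a name of a non-empty closed $A\In X$, enumerate $W$ as in
(\ref{eqn:negative}) and compute the trees $T^k:=S^k-W$. All their paths are names
of points of $A$, and at least one of them has a path. At stage $s$ find the least
$k$ with $T^k_s\neq\emptyset$ and output $\min\{j(w):w\in T^k_s\}$. Only finitely
many trees precede the first infinite one, and they are finite. So from some stage
on the first infinite tree is always used, and by Lemma~\ref{lem:minimal} the
outputs converge to the jump of one of its paths.
\end{proof}

As usual, $x$ names the natural number $x(0)$, and products are represented by
interleaving names. A name of a real number $a$ codes a sequence of rationals
$a_i\to a$ with $|a_i-a_l|<2^{-l}$ for all $i>l$.

\begin{corollary}[Euclidean choice]
$\C_\IN$, $\C_{\IN\times\Cantor}$ and $\C_{\IR^n}$, for $n\geq1$, are low
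computable.
\end{corollary}
\begin{proof}
The trees $\{k\}^*$ cover $\IN$, and $\{0,1\}^*$ covers $\Cantor$. For $\IR$, we
give each rational its least code and use binary expansions. For each integer $z$
take the tree of coded finite sequences with $a_0=z$ and
$a_{i+1}-a_i\in\{0,2^{-i-1}\}$. Its paths are names, and they name exactly the
points of $[z,z+1]$. Finally, tree covers $(S^k)$ and $(R^l)$ of two spaces yield
one of their product: for each pair $k,l$ take the words whose entries at even
positions form a word in $S^k$ and whose entries at odd positions form a word in
$R^l$.
\end{proof}

Now let $(X,d,\alpha)$ be a computable metric space with dense sequence
$\alpha_0,\alpha_1,\dots$. A name of $y\in X$ is a sequence $x$ with
$\alpha_{x(i)}\to y$ and $d(\alpha_{x(i)},\alpha_{x(l)})<2^{-l}$ for all $i>l$.
Suppose that $X$ is a union of non-empty compact sets $K_k$ whose finite covers by
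open balls $B(\alpha_a,q)$ of rational radius can be enumerated uniformly in $k$.
Every computable $K_\sigma$--space in the sense of \cite{BBP12} is of this kind.

\begin{corollary}[Choice on $K_\sigma$--spaces]
For every such space $X$, closed choice $\C_X$ is low computable.
\end{corollary}
\begin{proof}
It suffices to compute, uniformly in $k$, a tree whose paths are names and name
exactly the points of $K:=K_k$. For each $i$ search for a finite set $F_i\In\IN$
such that the balls $B(\alpha_a,2^{-i-1})$ with $a\in F_i$ cover $K$. Let $R$ be
the tree of all words $w$ with $w(i)\in F_i$ for $i<|w|$. For $w\in R$ consider
the compact set
\[K(w):=\{y\in K:d(y,\alpha_{w(i)})\leq2^{-i-1}\mbox{ for all }i<|w|\}.\]
The set $V:=\{w\in R:K(w)=\emptyset\}$ is c.e. Indeed, the balls $B(\alpha_a,q)$
with $d(\alpha_a,\alpha_{w(i)})>q+2^{-i-1}$ for some $i<|w|$ can be enumerated.
Their union consists of the points that violate one of the inequalities defining
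$K(w)$. So $K(w)=\emptyset$ if and only if finitely many of them cover $K$.

We claim that $R-V$ is the required tree. If $x$ is a path of it, then the
decreasing compact sets $K(x[s])$ are non-empty and hence share a point $y\in K$.
Then $\alpha_{x(i)}\to y$, and for $i>l$ we obtain
\[d(\alpha_{x(i)},\alpha_{x(l)})\leq2^{-i-1}+2^{-l-1}<2^{-l}.\]
So $x$ is a name of $y$. Conversely, given $y\in K$, choose $x(i)\in F_i$ with
$d(y,\alpha_{x(i)})<2^{-i-1}$ for each $i$. Then $y\in K(x[s])$ for all $s$, so
$x$ is a path of $R-V$ that names $y$.
\end{proof}

\section{Conclusions}

The table compares the three proofs for Cantor space.

\begin{center}
\begin{footnotesize}
\begin{tabular}{p{2.3cm}p{4.6cm}p{5.4cm}}
{\bf Proof} & {\bf Algorithm} & {\bf Verification}\\\hline
\cite{BBP12} & recursion on the bits, with two covering tests &
induction on mind changes, two compactness arguments\\[1ex]
forcing & recursion on closed sets, with the jump of the input as oracle &
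case analysis, two compactness arguments, uniform Limit Lemma\\[1ex]
this note & a minimum over a finite set &
K\H{o}nig's Lemma and the chain (\ref{eqn:chain})
\end{tabular}
\end{footnotesize}
\end{center}

In the earlier proofs compactness is needed both to recognize that a set is empty
and to find a point. Here the algorithm only ever looks at one finite level, and
compactness is used once, to find the point. Lemma~\ref{lem:minimal} itself
involves no computability and uses nothing about the jump beyond
(\ref{eqn:finite-jump}).

\end{document}
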